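\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\gap}{gap}

\title{Relaxation times of random loops on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the time needed for a loop of length $n$ in a group to reach equilibrium under random local moves. The Dehn function of the group is known to bound this time from below. Upper bounds are an open problem, already for the Heisenberg group.

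Here the group is a Carnot group of step $s\ge2$, the steps of the loop are weighted by the hypoelliptic heat kernel, and the moves are those of the Langevin dynamics. Malliavin calculus and an induction on the length give a weighted Poincar\'e inequality. It implies that every initial density bounded by $e^{O(n)}$ relaxes in $L^2$ within time $O(n^{2s})$. For free nilpotent and model filiform groups this order is exact, and it equals $\Dehn(n)^2/n^2$. On the Heisenberg group the spectral gap has exact order $n^{-3}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a group with identity $e$. A {\em loop} of length $n$ is a sequence $x_0,\ldots,x_n$ in $G$ with $x_0=x_n=e$. Equivalently, it is a word in the letters $g_k=x_{k-1}^{-1}x_k$ satisfying
\begin{equation}
\label{e:word}
g_1g_2\cdots g_n=e.
\end{equation}
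Consider a reversible Markov process on loops which changes a few adjacent letters at a time and preserves their product, each site being updated at unit rate. When $G$ is abelian, this is a conservative particle system, and the standard models relax in time of order $n^2$; see for example Lu and Yau \cite{LuYau}.

For finitely presented groups, such processes were introduced as models of constrained many-body dynamics by Balasubramanian, Gopalakrishnan, Khudorozhkov, and Lake \cite{BGKL}. A related chain is used in \cite{ERR} to sample trivial words. In \cite{BGKL}, relaxation and mixing times are bounded from below in terms of the Dehn function, which counts the moves needed to contract the worst loop of length $n$. The natural scale for such a bound is
\begin{equation}
\label{e:scale}
\Dehn(n)^2/n^2 .
\end{equation}
Indeed, by the Varopoulos--Carne inequality \cite{Carne}, a chain with $e^{O(n)}$ states needs about $\Dehn(n)^2/n$ moves to travel a distance $\Dehn(n)$, and $n$ moves occur per unit of time. Upper bounds are left as an open problem in \cite[Section III]{BGKL}. In particular, does a nilpotent group, whose Dehn function is polynomially bounded, relax in polynomial time? If so, is \eqref{e:scale} the correct order? No polynomial upper bound seems to be known for any torsion-free nonabelian nilpotent group, discrete or continuous.

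This paper takes up these questions for Lie groups, with local moves given by a diffusion. The process is then a lattice version of the stochastic heat equation for loops in a manifold. When one end of the path is free, functional inequalities for that equation follow from a lower Ricci bound; see R\"ockner, Wu, Zhu, and Zhu \cite{RWZZ}. No such bound is available in the hypoelliptic setting. Moreover, the constraint \eqref{e:word} is a real obstacle: Eberle \cite{Eberle02} showed that the Ornstein--Uhlenbeck form on loops in a compact simply connected manifold may have no spectral gap. Local and weak Poincar\'e inequalities on loop spaces appear in Eberle \cite{Eberle03} and Aida \cite{Aida}, and the filling area of a typical loop in a nilpotent group is estimated by Young \cite{Young}.

\subsection{Statement of results}

Let $G$ be a $d$-dimensional Carnot group of step $s\ge2$. Thus $G$ is connected and simply connected, with Lie algebra $\g=V_1\oplus\cdots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=\{0\}$. Identify $G$ with $\g$ by the exponential map, and fix an inner product for which the layers are orthogonal.

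\begin{notation}
Let $\tilde X$ be the left invariant vector field determined by $X\in\g$. Let $X_1,\ldots,X_m$ be an orthonormal basis of $V_1$, and let $p_t$ be the heat kernel of $\frac12\sum_i\tilde X_i^2$ with respect to Haar measure. Write $|x|$ for the Carnot--Carath\'eodory distance from $e$ to $x$, and $\delta_r$ for the dilation acting by $r^j$ on $V_j$. Put $Q=\sum_j j\dim V_j$.

The symbol $\nabla$ denotes the full left invariant gradient, so that $\langle\nabla f,X\rangle=\tilde Xf$ for all $X\in\g$. For a function on $G^{n-1}$, let $\nabla_k$ be the gradient in $x_k$, and set
\[ \Gamma f:=\sum_{k=1}^{n-1}\|\nabla_kf\|^2 . \]
The letters $c$ and $C$ denote positive constants which never depend on $n$ or on the test function.
\end{notation}

\begin{defn}
For $n\ge2$, the {\em loop measure} is the probability measure
\[ \mu_n(dx):=\frac1{p_n(e)}\prod_{k=1}^np_1(x_{k-1}^{-1}x_k)\,dx_1\cdots dx_{n-1},\qquad x_0=x_n=e. \]
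The {\em loop dynamics} is the Markov semigroup $P_t$ on $L^2(\mu_n)$ associated to the closure of the form $\mathcal E(f):=\int\Gamma f\,d\mu_n$ on $C_c^\infty(G^{n-1})$.
\end{defn}

Each point $x_k$ diffuses with a drift determined by its position and those of its two neighbors. Its motion changes $g_k$ and $g_{k+1}$ and preserves their product. By completeness of the metric, the domain of $\mathcal E$ contains every bounded locally Lipschitz function $f$ with $\int\Gamma f\,d\mu_n<\infty$.

\begin{notation}
Let $\gap_n:=\inf\mathcal E(f)/\Var_{\mu_n}(f)$. For $K>0$, let $t_n(K)$ be the least $t$ such that
\[ \|P_tf-1\|_{L^2(\mu_n)}\le\tfrac12 \]
for every probability density $f\le e^K$ with respect to $\mu_n$.
\end{notation}

The regime which corresponds to a worst case initial word is $K\asymp n$. For example, take any loop with $|g_k|\le1$ for all $k$, and replace each $x_k$ independently by a uniform point of the unit ball around it. The resulting law has density at most $e^{Cn}$.

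\begin{defn}
Let $w\ge2$. The group $G$ {\em has an extension of weight $w$} if there are a Carnot group $\hat G$ and a nonzero central element $T$ in the $w$th layer of its Lie algebra $\hat\g$, such that $\hat\g/\mathbb RT=\g$ as graded Lie algebras.
\end{defn}

The largest possible weight is $s+1$. It occurs for the three-dimensional Heisenberg group, the free nilpotent groups, and the model filiform groups. These groups have $\Dehn(n)\asymp n^{s+1}$; see \cite{BMS,GHR}.

\begin{thm}
\label{t:poincare}
For all $n\ge2$ and $f\in C_c^\infty(G^{n-1})$,
\[ \Var_{\mu_n}(f)\le Cn^3\int\Big(\sqrt n+\max_k|x_k|\Big)^{2s-4}\,\Gamma f\,d\mu_n . \]
\end{thm}

\begin{thm}
\label{t:mix}
For all $n\ge2$ and $K\ge\log n$,
\begin{equation}
\label{e:upper}
t_n(K)\le Cn^{s+1}K^{s-1}.
\end{equation}
Suppose that $G$ has an extension of weight $w$, and fix $L>0$. Then, for $n$ large and $\log n\le K\le Ln$,
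\begin{equation}
\label{e:lower}
t_n(K)\ge c_L\,(nK)^{w-1}\quad\text{and}\quad \gap_n\le Cn^{3-2w}.
\end{equation}
\end{thm}

The two theorems have the following immediate consequence.

\begin{cor}
\label{c:sharp}
If $G$ has an extension of weight $s+1$, then $t_n(Ln)\asymp n^{2s}$ as $n\to\infty$, for each $L>0$. If $G$ is any Carnot group of step two, then $\gap_n\ge cn^{-3}$. For the Heisenberg group, and more generally for every free group of step two,
\[ \gap_n\asymp n^{-3}\quad\text{and}\quad t_n(Ln)\asymp n^4 . \]
\end{cor}

So relaxation takes polynomial time on every Carnot group, and \eqref{e:scale} is the exact order for the groups listed above.

\begin{remark}
The upper bounds use dilations and the heat kernel weight. They do not cover the finite alphabet models of \cite{BGKL}. Also, \eqref{e:upper} and \eqref{e:lower} match only when $w=s+1$ and $K\asymp n$, and the exact order in the other cases is not determined here.
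\end{remark}

The idea of the proof is that a large loop can be shrunk by dilating it. The divergence of the dilation field is, up to a sign and a constant, a sum $\Psi$ of $n$ terms. It fluctuates on the scale $\sqrt n$, while the information needed from it may be of order one. The main step, Proposition \ref{p:coercive}, shows that as a quadratic form $\Psi$ nevertheless dominates the squared size of the rescaled loop, up to a constant independent of $n$ and a Dirichlet term.

Section \ref{s:wiener} realizes $\mu_n$ on Wiener space and prepares an induction on $n$. Section \ref{s:split} defines a functional of the path which gains when the path is cut in two. Section \ref{s:lift} controls $\Psi$ by integration by parts, using the lifted vector fields of Melcher \cite{Melcher}, and recalls a heat kernel estimate of Baudoin and Yang \cite{BY}. Section \ref{s:local} proves a local Poincar\'e inequality for bridges. Section \ref{s:loops} contains the induction and the proofs of both theorems. Combining a coercive estimate with a local inequality is the strategy of \cite{BBCG,HZ}, and recursive bisection is familiar from spin systems \cite{Martinelli}.

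\section{Wiener calculus for bridges}
\label{s:wiener}

\subsection{Review of Brownian motion on $G$}

The heat kernel satisfies $p_t(x)=t^{-Q/2}p_1(\delta_{1/\sqrt t}x)$ and
\begin{equation}
\label{e:gauss}
ce^{-C|x|^2}\le p_1(x)\le Ce^{-c|x|^2},\qquad \big|\partial_tp_t(x)|_{t=1}\big|\le Ce^{-c|x|^2};
\end{equation}
see \cite[Chapter IV]{VSC}. Let $b$ be the canonical Brownian motion in $V_1$ on $[0,1]$, with law $\Pb$ and Cameron--Martin space $\mathscr H$. Let $D$ be the Malliavin derivative, $D^*$ its adjoint, and $\mathbb D^{1,2}$ and $\mathbb D^\infty$ the usual Sobolev spaces \cite{IW}. Let $\xi=\xi(b)$ solve
\[ d\xi_t=\sum_i\tilde X_i(\xi_t)\circ db^i_t,\qquad \xi_0=e. \]
The notation $\xi(h)$ is also used for the solution driven by a Lipschitz path $h$.

\begin{notation}
Let $\mathbf b$ be the Stratonovich lift of $b$ to the free nilpotent group of step two, equipped with its Carnot--Carath\'eodory norm. Fix $\alpha=2/5$ and set
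\[ N:=\sup_{t<t'}\frac{|\mathbf b_t^{-1}\mathbf b_{t'}|}{(t'-t)^\alpha},\qquad R:=\sup_t|\xi_t| . \]
\end{notation}

The following facts are standard \cite{FH,FV}. They hold on a set of full measure which is invariant under translation by Lipschitz paths.
\begin{enumerate}
\item[(R1)] $\E e^{cN^2}<\infty$, and $N(b+h)\le C(N(b)+\|\dot h\|_\infty)$.
\item[(R2)] The path $\xi$ is a function of $\mathbf b$, and $|\xi_t^{-1}\xi_{t'}|\le C_*N(t'-t)^\alpha$ for a constant $C_*$. In particular, $R\le C_*N$. As the norm $N$ of the driving rough path tends to zero, $\xi_1(b+h)\to\xi_1(h)$, uniformly for bounded $\|\dot h\|_\infty$.
\item[(R3)] The coordinates of $\xi_t$ are linear combinations of iterated integrals of order at most $s$. Thus, on a finite dimensional space $E$ of piecewise linear paths, $h\mapsto\xi_t(b+h)$ is a polynomial of degree at most $s$. Its coefficients lie in $\mathbb D^\infty$ and are bounded in terms of $E$ and $N(b)$.
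\end{enumerate}
For $h\in\mathscr H$, the derivative of $\xi_t$ along $h$, translated to $e$ on the right, is $\int_0^t\Ad_{\xi_r}\dot h_r\,dr$; see \cite[Section 2.2]{Melcher}. Note also that $\|\Ad_x\|\le C(1+|x|)^{s-1}$.

\begin{notation}
For $z\in G$, let $\Pb^z$ be the bridge measure, that is, the law of $b$ given $\xi_1=z$. Let $\mathcal C_n$ be the space of smooth functions $f$ on $G^{n-1}$ with $f$ and $\Gamma f$ bounded, where $\mathcal C_1$ consists of the constants. On Wiener space, a function of the points $x_k$ is always evaluated at $x_k=\xi_{k/n}$. Set
\[ \Q^z_n(f):=n\,\E^z[\Gamma f]. \]
\end{notation}

Under $\Pb^z$, the points $x_1,\ldots,x_{n-1}$ have density
\begin{equation}
\label{e:skeleton}
\frac1{p_1(z)}\prod_{k=1}^np_{1/n}(x_{k-1}^{-1}x_k),\qquad x_0=e,\quad x_n=z.
\end{equation}
In particular, $(\delta_{\sqrt n}x_k)_k$ has law $\mu_n$ under $\Pb^e$. The formula for the derivative of $\xi_t$ and the Cauchy--Schwarz inequality give
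\begin{equation}
\label{e:Df}
\|Df\|_{\mathscr H}^2\le C(1+R)^{2s-2}\,n\,\Gamma f,\qquad f\in\mathcal C_n.
\end{equation}

\begin{remark}
\label{r:null}
Several inequalities below are proved for each $f\in\mathcal C_n$ and almost every $z$. The exceptional set may be taken independent of $f$. Indeed, there is a countable family in $C_c^\infty(G^{n-1})$ from which each $f\in\mathcal C_n$, together with its gradient, can be approximated pointwise and boundedly.
\end{remark}

\subsection{Covariance matrix and splitting of paths}
\label{s:split}

Define $J:\mathscr H\to\g$ by $Jh=\int_0^1\Ad_{\xi_t}\dot h_t\,dt$. The reduced Malliavin covariance matrix of $\xi_1$ is
\[ \sigma:=JJ^*=\int_0^1\Ad_{\xi_t}\Pi\Ad_{\xi_t}^*\,dt, \]
where $\Pi$ is the orthogonal projection onto $V_1$. It is almost surely invertible, and $(\det\sigma)^{-1}$ has moments of all orders \cite[Section 2.3]{Melcher}. Hence so does $\|\sigma^{-1}\|$.

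\begin{notation}
Let
\[ \Lambda:=\log^+\|\sigma^{-1}\|,\qquad M:=N+\Lambda,\qquad U:=R^2+M. \]
Given $a_1,a_2\in[\frac13,\frac23]$ with $a_1+a_2=1$, define the two rescaled pieces of $b$ by
\[ b^{(1)}_t:=a_1^{-1/2}b_{a_1t},\qquad b^{(2)}_t:=a_2^{-1/2}(b_{a_1+a_2t}-b_{a_1}). \]
\end{notation}

\begin{lem}
\label{l:split}
There are constants $c_1,C_1>0$ such that
\[ U(b^{(1)})+U(b^{(2)})\ge U(b)+c_1M(b)-C_1. \]
\end{lem}

\begin{proof}
Use the index $i$ for functionals of $b^{(i)}$. By the triangle inequality, $R\le\sqrt{a_1}R_1+\sqrt{a_2}R_2$, and so $R^2\le R_1^2+R_2^2$. Similarly,
\[ N\le\kappa(N_1+N_2),\qquad \kappa:=(2/3)^{1/2-\alpha}<1. \]
Since $\Ad_{\delta_rx}=\delta_r\Ad_x\delta_r^{-1}$,
\[ \sigma=\delta_{\sqrt{a_1}}\,\sigma_1\,\delta_{\sqrt{a_1}}
 +\Ad_{\xi_{a_1}}\delta_{\sqrt{a_2}}\,\sigma_2\,\delta_{\sqrt{a_2}}\Ad_{\xi_{a_1}}^* . \]
Both terms are nonnegative, so $\Lambda\le\Lambda_i+C\log(2+R)$ for $i=1$ and for $i=2$. Therefore
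\[ M_1+M_2\ge M+(\kappa^{-1}-1)N+\Lambda-C\log(2+C_*N). \]
Half of the term linear in $N$ absorbs the logarithm, up to a constant.
\end{proof}

\begin{lem}
\label{l:moments}
For all $z\in G$, $\E^ze^{cU}\le Ce^{C|z|^2}$. In particular, $\E^z[U^2]^{1/2}\le C(1+|z|^2)$.
\end{lem}

\begin{proof}
By (R1), (R2), and the integrability of $\|\sigma^{-1}\|$, $\E e^{2cU}<\infty$ for some $c>0$. Take $a_1=a_2=\frac12$. Under $\Pb^z$, the law of each $b^{(i)}$ has density at most $\|p_{1/2}\|_\infty/p_1(z)\le Ce^{C|z|^2}$ with respect to $\Pb$. The first claim follows from $U\le U_1+U_2+C_1$ and the Cauchy--Schwarz inequality. The second follows by integrating the resulting tail bound.
\end{proof}

\subsection{Dilations and their lifted vector field}
\label{s:lift}

\begin{notation}
Let $Zf(x):=\frac d{dr}\big|_{r=1}f(\delta_rx)$. Let $Z_k$ denote $Z$ acting in $x_k$, and put $\mathcal Z:=\sum_{k=1}^{n-1}Z_k$. Define
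\[ \psi:=2\,\partial_t\log p_t\big|_{t=1}=-Z\log p_1-Q,\qquad
 \Psi_n:=\sum_{k=1}^n\psi\big(\delta_{\sqrt n}(x_{k-1}^{-1}x_k)\big). \]
\end{notation}

The coefficients of $Z$ in a graded left invariant frame are homogeneous of degree at most $s$, and so
\begin{equation}
\label{e:Z}
|Zf(x)|\le C(1+|x|)^s\|\nabla f(x)\| .
\end{equation}
Differentiating $p_t=p_{t/n}^{*n}$ at $t=1$ gives
\begin{equation}
\label{e:mean}
\E^z[\Psi_n]=\psi(z).
\end{equation}
The dilations are automorphisms, and $Z$ has divergence $Q$. Thus integration by parts, on $G^n$ and on $G^{n-1}$ respectively, gives
\begin{align}
\label{e:free}
\E[(\mathcal Z+Z_n)H]&=\E[\Psi_nH],\\
\label{e:loop}
\E^e[\mathcal ZH]&=\E^e[(\Psi_n+Q)H],
\end{align}
for smooth bounded $H$ with bounded gradient. All three identities are justified by \eqref{e:gauss}.

The next estimate is due to Baudoin and Yang, who derive it from their Li--Yau inequality for Carnot groups. See \cite[Section 1.6 and Lemma 4.5]{BY}.

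\begin{thm}[Baudoin--Yang]
\label{t:BY}
On every Carnot group, $\psi(z)\ge c|z|^2-C$ for all $z\in G$.
\end{thm}

The $L^2$ norm of $\Psi_n$ grows with $n$. The following bound does not.

\begin{prop}
\label{p:dual}
For each $A>0$ there is a constant $C$ such that, for all $n$, almost every $z$ with $|z|\le A$, and all $f\in\mathcal C_n$,
\[ \big|\E^z[\Psi_nf]\big|^2\le C\big(\E^z[f^2]+\Q_n^z(f)\big). \]
\end{prop}

\begin{proof}
For $X\in\g$, the lifted vector field $\mathbf X=J^*\sigma^{-1}\Ad_{\xi_1}X$ lies in $\mathbb D^\infty(\mathscr H)$ and satisfies $\langle D[\varphi(\xi_1)],\mathbf X\rangle_{\mathscr H}=(\tilde X\varphi)(\xi_1)$; see \cite[Section 2.4]{Melcher}. The field $Z$ is a combination of left invariant fields with polynomial coefficients. Hence there is $\mathbf Z\in\mathbb D^\infty(\mathscr H)$, independent of $n$, with
\[ \langle D[\varphi(\xi_1)],\mathbf Z\rangle_{\mathscr H}=(Z\varphi)(\xi_1),\qquad\varphi\in C_c^\infty(G). \]
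Apply \eqref{e:free} to $H=f\varphi(x_n)$ and integrate by parts on Wiener space. This gives
\begin{align*}
\E[\Psi_nf\,\varphi(\xi_1)]&=\E[\mathcal Zf\,\varphi(\xi_1)]+\E[f\,(Z\varphi)(\xi_1)]\\
&=\E\big[\big(\mathcal Zf+fD^*\mathbf Z-\langle Df,\mathbf Z\rangle_{\mathscr H}\big)\varphi(\xi_1)\big].
\end{align*}
Since $\varphi$ is arbitrary, \eqref{e:Df} and \eqref{e:Z} imply that, for almost every $z$,
\[ \big|\E^z[\Psi_nf]\big|\le\E^z|fD^*\mathbf Z|
 +C\,\E^z\big[(1+R)^s(1+\|\mathbf Z\|_{\mathscr H})\sqrt{n\Gamma f}\,\big]. \]
For $F\in\mathbb D^\infty$, the measure $\E[F;\xi_1\in dz]$ has a smooth density, because $\xi_1$ is nondegenerate \cite[Chapter V]{IW}. As $p_1$ is continuous and positive, $\E^z[(D^*\mathbf Z)^2]$ and $\E^z\|\mathbf Z\|_{\mathscr H}^4$ are essentially bounded for $|z|\le A$. All moments of $R$ are bounded there by Lemma \ref{l:moments}. H\"older's inequality completes the proof.
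\end{proof}

\subsection{Local Poincar\'e inequality}
\label{s:local}

The first lemma concerns Wiener measure without conditioning. It is a localized form of the rotation argument of Maurey and Pisier \cite{Pisier}. Related inequalities on rough path domains are proved in \cite{Aida}.

\begin{lem}
\label{l:rotation}
For each $A_1>0$ there is $A_2\ge A_1$ such that, for every $F\in\mathbb D^{1,2}$ with median $a$,
\[ \E[(F-a)^2;N\le A_1]\le\pi^2\,\E[\|DF\|_{\mathscr H}^2;N\le A_2]. \]
\end{lem}

\begin{proof}
Let $b'$ be an independent copy of $b$, and let $b^\theta=b\cos\theta+b'\sin\theta$. Put
\[ Y_{t,t'}:=\int_t^{t'}(b_r-b_t)\otimes db'_r,\qquad \|Y\|:=\sup_{t<t'}\frac{|Y_{t,t'}|}{(t'-t)^{2\alpha}}. \]
Expanding the iterated integrals of $b^\theta$ shows that
\[ N(b^\theta)\le\bar N:=C\big(N(b)+N(b')+\|Y\|^{1/2}\big). \]
Given $b$, the variable $Y_{t,t'}$ is centered Gaussian, with standard deviation at most $CN(b)(t'-t)^{\alpha+1/2}$. Since $\alpha+\frac12>2\alpha$, Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH} gives $\E[\|Y\|\mid b]\le CN(b)$. (This is the joint lift studied in \cite{DOR}.) Hence $A_2$ may be chosen so that $\Pb(\bar N\le A_2\mid b)\ge\frac34$ whenever $N(b)\le A_1$.

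For each $\theta$, the path $\partial_\theta b^\theta$ is a Brownian motion independent of $b^\theta$. Let $I_\theta$ be the Wiener integral of $DF(b^\theta)$ against it. The identity $F(b')-F(b)=\int_0^{\pi/2}I_\theta\,d\theta$ holds for cylinder functions and extends to $\mathbb D^{1,2}$ by continuity. Thus
\begin{align*}
\E[(F(b)-F(b'))^2;\bar N\le A_2]&\le\frac\pi2\int_0^{\pi/2}\E[I_\theta^2;N(b^\theta)\le A_2]\,d\theta\\
&=\frac{\pi^2}4\,\E[\|DF\|_{\mathscr H}^2;N\le A_2].
\end{align*}
Given $b$, the event $|F(b)-F(b')|\ge|F(b)-a|$ has probability at least $\frac12$. If $N(b)\le A_1$, its intersection with $\{\bar N\le A_2\}$ has probability at least $\frac14$, and the lemma follows.
\end{proof}

\begin{prop}
\label{p:local}
For each $A>0$ there is a constant $C_A$ such that, for all $n$, almost every $z$, and all $f\in\mathcal C_n$,
\[ \min_{a\in\mathbb R}\E^z[(f-a)^2;M\le A]\le C_A\,\Q_n^z(f). \]
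\end{prop}

\begin{proof}
The plan is to grow a large loop in a short initial time interval while keeping $\xi_1$ fixed. Varying that loop then corrects any bounded error in the endpoint, which reduces the claim to Lemma \ref{l:rotation}. Constants in this proof may depend on $A$. By (R2), only $|z|\le C_*A$ need be considered.

{\em Step 1: Choice of controls.} For $q\in\mathbb N$, let $E_1\subset\mathscr H$ consist of the paths which vanish on $[0,1/q]$ and are affine on each $[j/q,(j+1)/q]$. Put $\bar J=J|_{E_1}$ and $\bar\sigma=\bar J\bar J^*$. The matrix $\bar\sigma$ is obtained from the formula for $\sigma$ by dropping the first interval and replacing $\Ad_{\xi_t}$ by its average on each of the others. So $\|\sigma-\bar\sigma\|\le Cq^{-\alpha}$ on $\{M\le A\}$, by (R2). Using (R1) and (R3), fix $q$, $\eta>0$, and $A_0\ge A$ such that
\begin{equation}
\label{e:nondeg}
\bar\sigma(b+v)\ge\tfrac12e^{-A}\quad\text{and}\quad N(b+v)\le A_0
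\end{equation}
whenever $M(b)\le A$, $v\in E_1$, and $\|v\|_{\mathscr H}\le\eta$. Choose $A_1\ge A_0$ such that $N(b+h)\le A_1$ whenever $N(b)\le A_0$ and $\|\dot h\|_\infty\le1$. Let $A_2$ be given by Lemma \ref{l:rotation}.

Since $V_1$ generates $\g$, there are $Y_1,\ldots,Y_d\in V_1$ and a point $(t_1,\ldots,t_d)$ at which the map $e^{t_1Y_1}\cdots e^{t_dY_d}$ is a local diffeomorphism. Let $u$ be the piecewise linear path with successive increments
\[ t_1Y_1,\ \ldots,\ t_dY_d,\ -t_dY_d,\ \ldots,\ -t_1Y_1 \]
over intervals of equal length. Then $\xi_1(ru)=e$ for all $r$. Let $E_0$ be the $d$-dimensional space of perturbations which change only the coefficients of the first $d$ increments. Choose an open ball $B\subset E_0$ about $0$ such that $v\mapsto\xi_1(u+v)$ is a diffeomorphism near $\bar B$. Since $\xi_1(\ell h)=\delta_\ell\xi_1(h)$, there is $\ell>0$ for which
\begin{equation}
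\label{e:cover}
\{\xi_1(\ell(u+v)):v\in B\}\supset\{y:|y|\le C_*(A+A_2)\}.
\end{equation}

For $\tau\le1/q$, write $h^\tau_t=h_{\min(t/\tau,1)}$ and $y_b(h)=\xi_\tau(b+h^\tau)\,\xi_\tau(b)^{-1}$. Then $y_b$ depends only on $b|_{[0,\tau]}$, and
\begin{equation}
\label{e:factor}
\xi_t(b+h^\tau)=y_b(h)\,\xi_t(b),\qquad t\ge\tau.
\end{equation}
Now $\xi_\tau(b+h^\tau)=\xi_1(b_{\tau\cdot}+h)$, and $b_{\tau\cdot}$ has rough path norm at most $\tau^\alpha N(b)$. Thus, by (R2),
\begin{equation}
\label{e:limit}
y_b(h)\to\xi_1(h)\quad\text{as }\tau\to0,
\end{equation}
uniformly for $N(b)\le A_2$ and $h$ in bounded subsets of $\mathbb Ru+E_0$. These maps are polynomials of bounded degree, so their derivatives in $h$ converge as well. Fix $\tau$ small enough for Steps 2 and 3.

{\em Step 2: Growing the loop.} Where $\bar\sigma$ is invertible, define the vector field
\[ \mathbf V:=u^\tau-\bar J^*\bar\sigma^{-1}Ju^\tau . \]
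It takes values in the finite dimensional space $E=\mathbb Ru^\tau\oplus E_1$. Since $J\mathbf V=0$, its flow $S_r$ preserves $\xi_1$. The flow has the form $S_rb=b+ru^\tau+v_r$, with $v_r\in E_1$.

Suppose $M(b)\le A$, and put $y_r=y_b(ru)$. By \eqref{e:factor}, at the point $S_rb$,
\[ \bar\sigma=\Ad_{y_r}\bar\sigma(b+v_r)\Ad_{y_r}^*,\qquad Ju^\tau=\dot y_ry_r^{-1}. \]
By \eqref{e:limit}, $y_r\to e$ and $\dot y_r\to0$ as $\tau\to0$, uniformly on $[0,\ell]$. As long as $\|v_r\|_{\mathscr H}\le\eta$, the bound \eqref{e:nondeg} therefore gives $\bar\sigma\ge\frac14e^{-A}$ and $\|\dot v_r\|_{\mathscr H}\le\eta/2\ell$, provided $\tau$ is small. So the flow exists on $[0,\ell]$, and $\|v_r\|_{\mathscr H}\le\eta$ there. In particular, $N(S_rb)\le A_3$ for a constant $A_3$.

Condition on the component of $b$ orthogonal to $E$. Then $S_r$ is the flow of a smooth vector field on an open subset of $E$. Its divergence is bounded along the orbits just described, by (R3) and the lower bound on $\bar\sigma$. The Gaussian density on $E$ is bounded above and below along these orbits, because the component of a path in $E$ is a linear function of finitely many of its values. Liouville's formula now gives, for $H\ge0$ and $0\le r\le\ell$,
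\begin{equation}
\label{e:flow}
\E[H(S_rb);M\le A]\le C\,\E[H;N\le A_3].
\end{equation}
Also $N(S_\ell b-\ell u^\tau)\le A_0$ by \eqref{e:nondeg}. The Cameron--Martin density of a fixed piecewise linear shift is bounded above and below on bounded sets of paths. Hence \eqref{e:flow} implies
\begin{equation}
\label{e:end}
\E[H(S_\ell b);M\le A]\le C\,\E[H(b+\ell u^\tau);N\le A_0].
\end{equation}

{\em Step 3: Correcting the endpoint.} Let $N(b)\le A_2$. By \eqref{e:cover}, \eqref{e:factor}, and \eqref{e:limit}, for small $\tau$ the map
\[ v\mapsto\xi_1\big(b+\ell(u+v)^\tau\big)=y_b(\ell(u+v))\,\xi_1(b) \]
is a diffeomorphism from $B$ onto a set containing $\{|z|\le C_*A\}$. Its differential and the inverse of its differential are uniformly bounded. Let $v(b,z)$ be the inverse map, and define
\[ \Phi_zb:=b+\ell(u+v(b,z))^\tau,\qquad\text{so that}\quad\xi_1(\Phi_zb)=z. \]
Let $H\ge0$ vanish on $\{|\xi_1|>C_*A\}$. Changing variables from $z$ to $v$ gives, for $i=1,2$,
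\[ \int_{|z|\le C_*A}\E[H(\Phi_zb);N\le A_i]\,dz\asymp\int_B\E\big[H(b+\ell(u+v)^\tau);N\le A_i\big]\,dv. \]
Apply the Cameron--Martin theorem for each fixed $v$. With $i=2$, after increasing $A_3$,
\begin{equation}
\label{e:chartup}
\int_{|z|\le C_*A}\E[H(\Phi_zb);N\le A_2]\,dz\le C\,\E[H;N\le A_3].
\end{equation}
With $i=1$, keep only those $v$ for which $\ell v^\tau$ has Lipschitz constant at most one. For such $v$, $N(b)\le A_0$ implies $N(b-\ell v^\tau)\le A_1$, so the integrand on the right is at least $c\,\E[H(b+\ell u^\tau);N\le A_0]$. Together with \eqref{e:end}, this gives
\begin{equation}
\label{e:chartlow}
\E[H(S_\ell b);M\le A]\le C\int_{|z|\le C_*A}\E[H(\Phi_zb);N\le A_1]\,dz.
\end{equation}

{\em Step 4: Conclusion.} By the implicit function theorem, $v(b,z)$ is a smooth function of $z\xi_1(b)^{-1}$ and the coefficients of the polynomial $y_b$. This function is defined near a compact set containing all values which occur when $N(b)\le A_2$ and $|z|\le C_*A$. Multiply it by a smooth cutoff equal to one near that set. This extends $\Phi_z$ to all paths, and $f\circ\Phi_z\in\mathbb D^{1,2}$ by (R3). Differentiating $\xi_1(\Phi_zb)=z$ shows that $Dv$ is bounded on $\{N\le A_2\}$. So, by the chain rule,
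\[ \|D(f\circ\Phi_z)\|_{\mathscr H}\le C\,\|Df\|_{\mathscr H}\circ\Phi_z\quad\text{on }\{N\le A_2\}. \]

Let $a(z)$ be the least median of $f\circ\Phi_z$, and let $\varphi\ge0$ be a bounded function supported in $\{|z|\le C_*A\}$. Put $H=\varphi(\xi_1)(f-a(\xi_1))^2$. Applying \eqref{e:chartlow}, Lemma \ref{l:rotation}, and \eqref{e:chartup} in turn gives
\[ \E[H(S_\ell b);M\le A]\le C\,\E[\varphi(\xi_1)\|Df\|_{\mathscr H}^2;N\le A_3]. \]
On $\{M\le A\}$, one has $|f(b)-f(S_\ell b)|^2\le C\int_0^\ell\|Df\|_{\mathscr H}^2(S_rb)\,dr$. Since $S_r$ preserves $\xi_1$, it follows from \eqref{e:flow} and \eqref{e:Df} that
\[ \E[H;M\le A]\le C\,\E[\varphi(\xi_1)\|Df\|_{\mathscr H}^2;N\le A_3]\le Cn\,\E[\varphi(\xi_1)\Gamma f]. \]
As $\varphi$ is arbitrary, this proves the proposition.
\end{proof}

\section{Loop inequalities}
\label{s:loops}

\subsection{Coercive estimate}

By \eqref{e:mean}, Theorem \ref{t:BY}, and Lemma \ref{l:moments}, there are constants $\varepsilon,C_0>0$ such that the functional
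\[ W_n:=\varepsilon U-\Psi_n-C_0 \]
satisfies
\begin{equation}
\label{e:negative}
\E^z[W_n]\le-1\qquad\text{for all }n\ge1\text{ and }z\in G.
\end{equation}

\begin{prop}
\label{p:coercive}
There is a constant $\Theta$ such that, for all $n\ge1$, almost every $z$, and all $f\in\mathcal C_n$,
\[ \E^z[W_nf^2]\le\Theta\,\Q_n^z(f). \]
\end{prop}

\begin{proof}
The proof is by induction on $n$. The constant $\Theta$ is chosen at the end, and no other constant depends on it. For $n=1$ the claim follows from \eqref{e:negative}.

Let $n\ge2$, $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$, and $a_i=n_i/n\in[\frac13,\frac23]$. Then $\Psi_n(b)=\Psi_{n_1}(b^{(1)})+\Psi_{n_2}(b^{(2)})$. So Lemma \ref{l:split} gives
\[ W_{n_1}(b^{(1)})+W_{n_2}(b^{(2)})\ge W_n+c_2M-C_2, \]
with $c_2=\varepsilon c_1$ and $C_2=\varepsilon C_1+C_0$.

Under $\Pb^z$ the point $x_{n_1}$ has a density, and given this point, $b^{(1)}$ and $b^{(2)}$ are independent bridges. By Remark \ref{r:null}, the induction hypothesis applies to each piece with the other piece frozen. The points of the $i$th piece are obtained from those of $b^{(i)}$ by $\delta_{\sqrt{a_i}}$ and a left translation. Thus the squared gradient in the rescaled variables is at most $a_i$ times the original one. Since $n_ia_i\le\frac49n$, adding the two inequalities gives
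\begin{equation}
\label{e:merged}
\E^z[(W_n+c_2M-C_2)f^2]\le\tfrac49\Theta\,\Q_n^z(f),\qquad f\in\mathcal C_n.
\end{equation}

If $|z|\ge C_*C_2/c_2$, then $c_2M\ge C_2$ almost surely by (R2), and the claim follows. For the remaining $z$, Lemma \ref{l:moments} and Proposition \ref{p:dual} give a constant $C_3$ such that
\[ \big|\E^z[W_nh]\big|^2\le C_3\big(\E^z[h^2]+\Q_n^z(h)\big),\qquad h\in\mathcal C_n. \]
Set $A=(C_2+C_3)/c_2$. Write $f=a+h$, where $a$ is a minimizer in Proposition \ref{p:local}. Using \eqref{e:negative}, and then \eqref{e:merged} for $h$,
\begin{align*}
\E^z[W_nf^2]&\le-a^2+2a\,\E^z[W_nh]+\E^z[W_nh^2]\\
&\le\big|\E^z[W_nh]\big|^2+\E^z[W_nh^2]\\
&\le\E^z[(C_2+C_3-c_2M)h^2]+\big(C_3+\tfrac49\Theta\big)\Q_n^z(f)\\
&\le(C_2+C_3)\,\E^z[h^2;M\le A]+\big(C_3+\tfrac49\Theta\big)\Q_n^z(f)\\
&\le\big(C_4+\tfrac49\Theta\big)\Q_n^z(f),
\end{align*}
where $C_4=(C_2+C_3)C_A+C_3$. The choice $\Theta=\frac95C_4$ closes the induction.
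\end{proof}

\subsection{Weighted Poincar\'e inequality}

\begin{notation}
Let $\gamma=2\cdot s!$. For $x\in G$ with components $x^{(j)}\in V_j$, put
\[ \langle x\rangle:=\Big(1+\sum_j\|x^{(j)}\|^{\gamma/j}\Big)^{1/\gamma}. \]
On $G^{n-1}$, with $x_0=e$, define
\[ \rho:=\Big(\frac1n\sum_{k=0}^{n-1}\langle x_k\rangle^2\Big)^{1/2},\qquad\rho_*:=\max_{0\le k<n}\langle x_k\rangle. \]
\end{notation}

The function $\langle x\rangle$ is smooth and comparable to $1+|x|$. By homogeneity it has bounded gradient, and $Z\langle x\rangle\ge0$. Together with \eqref{e:Z}, this gives
\begin{equation}
\label{e:rho}
1\le\rho\le\rho_*,\quad n\Gamma\rho\le C,\quad\mathcal Z\rho\ge0,\quad
|\mathcal Zf|\le C\rho_*^{s-1}\rho\sqrt{n\Gamma f}.
\end{equation}
On Wiener space, $\rho_*\le C(1+R)$.

\begin{proof}[Proof of Theorem \ref{t:poincare}]
Let $f\in\mathcal C_n$ and $A>0$. For almost every $z$, let $a=a(z)\in[\inf f,\sup f]$ be a minimizer in Proposition \ref{p:local}, and put $h=(f-a)/\rho\in\mathcal C_n$. Note that $R^2+A\le U+A1_{\{M\le A\}}$ and $h^2\le(f-a)^2$. So Propositions \ref{p:coercive} and \ref{p:local} imply
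\[ \varepsilon\,\E^z[(R^2+A)h^2]\le\E^z[(\Psi_n+C_0)h^2]+\Theta\,\Q_n^z(h)+\varepsilon AC_A\,\Q_n^z(f). \]
By \eqref{e:rho}, $n\Gamma h\le2n\Gamma f+Ch^2$, with $C$ independent of $A$. Fix $A$ large enough to absorb all multiples of $\E^z[h^2]$. Then
\begin{equation}
\label{e:almost}
c\,\E^z[\rho_*^2h^2]\le\E^z[\Psi_nh^2]+C\,\Q_n^z(f).
\end{equation}
This inequality involves only the finite dimensional density \eqref{e:skeleton}. Let $z\to e$ along a sequence for which it holds and $a(z)$ converges. By \eqref{e:gauss} and dominated convergence, \eqref{e:almost} holds at $z=e$ for some constant $a$.

At $z=e$, Equations \eqref{e:loop} and \eqref{e:rho} give
\[ \E^e[\Psi_nh^2]\le\E^e[\mathcal Z(h^2)]\le2\,\E^e\big[|h|\,|\mathcal Zf|/\rho\big]
 \le C\,\E^e\big[\rho_*|h|\cdot\rho_*^{s-2}\sqrt{n\Gamma f}\,\big]. \]
The right side is at most $\frac c2\E^e[\rho_*^2h^2]+Cn\,\E^e[\rho_*^{2s-4}\Gamma f]$. Since $s\ge2$ and $|f-a|\le\rho_*|h|$, it follows that
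\[ \E^e[(f-a)^2]\le Cn\,\E^e[\rho_*^{2s-4}\,\Gamma f]. \]
Finally, apply this to $f\circ\delta_{\sqrt n}$, with the dilation acting on each point. As $\Gamma(f\circ\delta_{\sqrt n})\le n^s(\Gamma f)\circ\delta_{\sqrt n}$,
\[ \Var_{\mu_n}(f)\le Cn^{s+1}\int\Big(1+n^{-1/2}\max_k|x_k|\Big)^{2s-4}\,\Gamma f\,d\mu_n, \]
which is the assertion.
\end{proof}

\subsection{Mixing time}

This section proves Theorem \ref{t:mix}. All variances are taken with respect to $\mu_n$.

\subsubsection{Upper bound}

\begin{proof}[Proof of \eqref{e:upper}]
Let $r=\sqrt{BKn}$, where $B$ is a large constant, and let $\chi=\min\{1,(2-\rho_*/r)_+\}$. By Lemma \ref{l:moments} and scaling, $\mu_n(\rho_*>r)\le Ce^{-cBK}$. Also $\Gamma\chi\le C1_{\{\rho_*>r\}}$ almost everywhere.

Let $h$ be in the domain of $\mathcal E$, with $|h|\le1$. The function $\chi h$ has compact support, so Theorem \ref{t:poincare} applies to it by approximation. Hence
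\[ \Var(h)\le2\Var(\chi h)+2\mu_n(\rho_*>r)\le Cn^3r^{2s-4}\big(\mathcal E(h)+e^{-cBK}\big). \]
Here $n^3r^{2s-4}=B^{s-2}n^{s+1}K^{s-2}$ and $n\le e^K$. So $B$ may be fixed, independently of $n$ and $K$, in such a way that
\[ \Var(h)\le\vartheta\,\mathcal E(h)+\tfrac18e^{-2K},\qquad\vartheta:=Cn^{s+1}K^{s-2}. \]
Now let $f\le e^K$ be a probability density, and take $h_t=e^{-K}P_tf$. Since $\frac d{dt}\Var(h_t)=-2\mathcal E(h_t)$, Gronwall's lemma gives
\[ \|P_tf-1\|_{L^2(\mu_n)}^2\le e^{2K-2t/\vartheta}+\tfrac18. \]
This is at most $\frac14$ when $t=\vartheta(K+2)$.
\end{proof}

\subsubsection{Lower bound}

A loop in $G$ lifts to a path in $\hat G$ with central endpoint, and this endpoint changes slowly under local moves. The same observable gives lower bounds for Dehn functions \cite{BMS} and for their averaged versions \cite{Young}. Since the steps are unbounded here, their size must also be controlled.

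\begin{proof}[Proof of \eqref{e:lower}]
Constants may now depend on $L$. Identify the first layers of $\g$ and $\hat\g$, and choose a graded linear section $\iota:\g\to\hat\g$, viewed as a map from $G$ to $\hat G$. Give $\hat G$ the Haar measure $dg\,d\zeta$ in the coordinates $\iota(g)e^{\zeta T}$. Its heat kernel then satisfies $\int\hat p_t(\iota(g)e^{\zeta T})\,d\zeta=p_t(g)$.

For a loop with steps $g_k$, define $I_0$ by $\iota(g_1)\cdots\iota(g_n)=e^{I_0T}$. One has $\iota(g)\iota(g')=\iota(gg')e^{\omega(g,g')T}$, where $\omega$ is a homogeneous polynomial of degree $w$. Moving $x_k$ fixes $g_kg_{k+1}$, so it changes $I_0$ only through $\omega(g_k,g_{k+1})$. Therefore
\begin{equation}
\label{e:slow}
\Gamma I_0\le C\sum_{k=1}^n(1+|g_k|)^{2w}.
\end{equation}

Put $\hat g_k=\iota(g_k)e^{\zeta_kT}$, and let $\hat\E$ denote expectation for the probability measure
\[ \frac1{p_n(e)}\prod_{k=1}^n\hat p_1(\hat g_k)\,dx\,d\zeta_1\cdots d\zeta_n. \]
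Its marginal in $x$ is $\mu_n$. Let $I=I_0+\sum_k\zeta_k$ and $S=\sum_k|\hat g_k|^2$. Then $\hat g_1\cdots\hat g_n=e^{IT}$, and
\begin{equation}
\label{e:compare}
|g_k|\le|\hat g_k|,\qquad|I-I_0|\le C\sum_k|\hat g_k|^w\le CS^{w/2}.
\end{equation}
The variable $I$ has density $\hat p_n(e^{\zeta T})/p_n(e)$. By scaling and \eqref{e:gauss} for $\hat G$, the density of $n^{-w/2}I$ does not depend on $n$, and it lies between $ce^{-C|\zeta|^{2/w}}$ and $Ce^{-c|\zeta|^{2/w}}$.

Let $\beta>0$, and define
\[ r:=(\beta nK)^{w/2},\qquad\phi(\zeta):=\exp\big(-K(1-|\zeta|/r)_+\big),\qquad m_i:=\hat\E[\phi(I)^i]. \]
Since $\phi=1$ for $|\zeta|\ge r$, one has $m_2\ge ce^{-C\beta K}$. Fix $\beta$ so small that $m_2\ge ce^{-K/2}$. Separating the event $\{|I|\le r/2\}$ from its complement gives $m_1\le e^{-K/2}+(Ce^{-cK}m_2)^{1/2}$. Hence
\begin{equation}
\label{e:ratio}
m_1^2\le Ce^{-cK}m_2 .
\end{equation}

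Next, by \eqref{e:gauss} there are $c_0>0$ and $j\in\mathbb N$ such that $e^{c_0|y|^2}\hat p_1(y)\le C\hat p_j(y)$. Apply this to the $k$th factor of the measure, and use the semigroup property and scaling. With $\lambda=(1+(j-1)/n)^{w/2}$, the result is
\begin{equation}
\label{e:step}
\hat\E\big[\phi(I)^2e^{c_0|\hat g_k|^2}\big]\le C\,\hat\E[\phi(\lambda I)^2]\le Ce^{2K(\lambda-1)}m_2\le Cm_2,
\end{equation}
where the last inequality uses $K\le Ln$. Applying the same bound to all factors gives $\hat\E e^{c_0S}\le C^n$. So there is a constant $B$ such that
\begin{equation}
\label{e:bad}
\hat\E[(1+S)^w;S>Bn]\le e^{-2Ln}.
\end{equation}

Now take $f=\phi(I_0)$, so that $e^{-K}\le f\le1$. The function $\log\phi$ has Lipschitz constant $K/r\le Cn^{-w/2}$. By \eqref{e:compare}, the ratio $f/\phi(I)$ is therefore bounded above and below on $\{S\le Bn\}$. Combining this with \eqref{e:slow}, \eqref{e:step}, and \eqref{e:bad} gives, for $n$ large,
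\[ \mu_n(f)\le Cm_1,\qquad\mu_n(f^2)\ge cm_2,\qquad\mathcal E(f)\le C\frac{K^2}{r^2}\,n\,m_2 . \]
By \eqref{e:ratio} and $K\ge\log n$, it follows that, for $n$ large,
\[ \frac{\Var(f)}{\mu_n(f)^2}\ge ce^{cK},\qquad\nu:=\frac{\mathcal E(f)}{\Var(f)}\le Cn^{1-w}K^{2-w}. \]
Taking $L=1$ and $K=n$ proves the bound on $\gap_n$.

Finally, $\bar f=f/\mu_n(f)$ is a probability density bounded by $e^K$. The spectral theorem and Jensen's inequality give
\[ \|P_t\bar f-1\|_{L^2(\mu_n)}^2\ge e^{-2\nu t}\Var(\bar f)\ge ce^{cK-2\nu t}. \]
Thus $t_n(K)\ge cK/\nu\ge c\,(nK)^{w-1}$ for $n$ large.
\end{proof}

\end{document}
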